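\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Infinite geodesics in step 2]{A metric proof of the affinity of infinite geodesics in Carnot groups of step 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hakavuori's theorem that infinite geodesics are lines in sub-Finsler Carnot groups of step 2 with strictly convex norms. The proof applies directly to all homogeneous distances that are strictly convex on the horizontal layer. It rests on the triangle inequality and one application of the Arzel\`a--Ascoli theorem, and it uses neither the Pontryagin Maximum Principle nor blowdowns.
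\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a normed space, strict convexity forces all geodesics to be straight. In a non-abelian Carnot group this fails for geodesic segments, since most pairs of points do not lie on a horizontal line. In step 2, however, straightness is recovered for geodesics that minimize for an infinite time.

For sub-Riemannian distances this was shown by Kishimoto \cite{Kis03}. Balogh, F\"assler and Sobrino \cite{BFS18} related the property to the rigidity of isometric embeddings into Heisenberg groups, and conjectured that in those groups it is characterized by strict convexity of the horizontal norm. Balogh and Calogero \cite{BC21} proved the conjecture by optimal control. The general step 2 case is due to Hakavuori \cite[Theorem~1.1]{Hak20}, and the purpose of this paper is to give an elementary proof of his result:

\begin{theorem}\label{thm:subfinsler}
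Let $G$ be a sub-Finsler Carnot group of step 2 whose norm is strictly convex, and let $I=[0,\infty)$ or $I=\RR$. Then each isometric embedding $\gamma\colon I\to G$ has the form $\gamma(t)=\gamma(0)\exp(tY)$ for a horizontal vector $Y$.
\end{theorem}

The argument never uses that the distance is a length distance. It therefore proves at the same time the more general \cite[Corollary~1.2]{Hak20}:

\begin{theorem}\label{thm:homogeneous}
The conclusion of Theorem~\ref{thm:subfinsler} holds for every homogeneous distance with a strictly convex projection norm on a stratified group of step 2.
\end{theorem}

Neither hypothesis can be dropped, see \cite[Section~5.2]{Hak20} for strict convexity and \cite{AS15} for the step. As in \cite[Theorem~1.3]{Hak20}, the rigidity passes from geodesics to other isometric embeddings:

\begin{corollary}\label{cor:embeddings}
Let $(G,d)$ be as in Theorem~\ref{thm:homogeneous}. Any isometric embedding into $(G,d)$ of a stratified group with a homogeneous distance is a homomorphism followed by a left translation.
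\end{corollary}

The proof in \cite{Hak20} appears to be the only earlier proof of Theorem~\ref{thm:subfinsler}. It applies the Pontryagin Maximum Principle on an infinite interval and sets aside the abnormal case by the Goh condition. A straight blowdown is obtained by iterating the blowdown theorem of \cite{HL23}, and is compared with the geodesic through convergence of controls and of subdifferentials. For Theorem~\ref{thm:homogeneous}, the metric characterization of Carnot groups \cite{LD15} is used as well. None of these tools is needed below. The only outside facts are that a homogeneous distance induces the manifold topology, the Arzel\`a--Ascoli theorem, and the fundamental theorem of calculus for Lipschitz curves.

Several ideas are taken from earlier work. The plan of first finding an asymptotic direction and then showing that the geodesic follows it from the start is that of \cite{Hak20}. The observation that replacing $n$ arcs by their chords causes an error of order only $\sqrt n$ is found in Tashiro \cite[Proposition~3.1]{Tas19}. Correcting a central error by conjugating a piece of the curve is the method of \cite{LM08,HL23}. Closest in technique is the work of Bodart and Tashiro \cite[Proposition~2.1]{BT24}, who combine the last two devices to show that all but finitely many letters of an infinite geodesic word in a discrete step 2 group project to one face of a polytope. The step added here is to carry a distant, almost straight piece of the geodesic back to the beginning and mix it with the initial arc. This turns information at infinity into information at all times.

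\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and proves three short lemmas on homogeneous distances, the last of which is the estimate for chords.

Section~\ref{sec:asymptotics} shows that an infinite geodesic has arbitrarily long, almost straight pieces in some direction $Y$. These pieces make errors in $[V_1,Y]$ arbitrarily cheap to correct, so $Y$ may be treated as if it were central.

Section~\ref{sec:geodesics} proves Theorems~\ref{thm:subfinsler} and~\ref{thm:homogeneous}. Mixing a straight piece of length $T$ into the initial arc of length $T$, whose velocity is $u$, gives $2T\leq\int_0^T\norm{u+Y}$. Strict convexity then forces $u=Y$.

Section~\ref{sec:embeddings} recalls the known deduction of Corollary~\ref{cor:embeddings}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stratified groups and homogeneous distances}

\begin{definition}
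A \emph{stratified group} of step $s$ is a connected, simply connected Lie group with Lie algebra $V_1\oplus\dots\oplus V_s$, where $V_{j+1}=[V_1,V_j]$ for $j<s$, $V_s\neq\{0\}$ and $[V_1,V_s]=\{0\}$. Vectors of $V_1$ are called \emph{horizontal}. For $\lambda>0$, the \emph{dilation} $\delta_\lambda$ is the automorphism that acts on $V_j$ as multiplication by $\lambda^j$. A distance $d$ is \emph{homogeneous} if it is left-invariant and each $\delta_\lambda$ multiplies it by $\lambda$.
\end{definition}

Throughout, $G$ is a stratified group of step 2 with identity $e$ and a homogeneous distance $d$. Every element is uniquely of the form $\exp(X+Z)$ with $X\in V_1$ and $Z\in V_2$, and the group law is
\[
\exp(A)\exp(B)=\exp\big(A+B+\tfrac12[A,B]\big).
\]
Hence $\exp(V_2)$ is central, the projection $\pi\colon G\to V_1$ given by $\pi(\exp(X+Z))=X$ is a homomorphism, and
\begin{equation}\label{eq:conjugation}
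g\exp(Y)g^{-1}=\exp([\pi(g),Y])\exp(Y)\quad\forall g\in G,\ \forall Y\in V_1.
\end{equation}
Write $\abs{g}=d(e,g)$, so that $\abs{gh}\leq\abs{g}+\abs{h}$ and $\abs{g^{-1}}=\abs{g}$.

Any homogeneous distance on a stratified group induces the manifold topology \cite[Proposition~2.26]{LR19}. Given auxiliary norms on $V_1$ and $V_2$, the functions $\abs{\exp(X+Z)}$ and $\norm{X}_{V_1}+\norm{Z}_{V_2}^{1/2}$ are thus both continuous, positive away from $e$, and one-homogeneous under dilations. They are comparable, because the level sets of the second are compact. So closed $d$-balls are compact, and after rescaling $\norm{\cdot}_{V_2}$ there is a constant $C$ such that
\begin{equation}\label{eq:ballbox}
\norm{Z}_{V_2}\leq\abs{\exp(X+Z)}^2
\quad\text{and}\quad
\abs{\exp(Z)}\leq C\norm{Z}_{V_2}^{1/2}
\end{equation}
for all $X\in V_1$ and $Z\in V_2$.

\subsection{The projection norm}

\begin{definition}
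The \emph{projection norm} of $d$ is $\norm{X}=\abs{\exp(X)}$, $X\in V_1$. It is \emph{strictly convex} if non-zero vectors with $\norm{X+X'}=\norm{X}+\norm{X'}$ are always positive multiples of each other.
\end{definition}

The next lemma is known, see \cite[Proposition~2.8]{BFS18} and \cite[Section~2.2]{Hak20}. Its proof is repeated for completeness.

\begin{lemma}\label{lem:projection}
The projection norm is a norm, and $\norm{\pi(g)}\leq\abs{g}$ for all $g\in G$. In particular, $\pi$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
If $g=\exp(X+Z)$, then $\abs{\exp(X+Z/n)}=\abs{\delta_{1/n}(g^n)}\leq\abs{g}$, and letting $n\to\infty$ gives $\norm{X}\leq\abs{g}$. Applied to $g=\exp(X)\exp(X')$, this bound yields $\norm{X+X'}\leq\norm{X}+\norm{X'}$. The other axioms are inherited from $d$.
\end{proof}

\begin{remark}\label{rem:subfinsler}
A \emph{sub-Finsler Carnot group} is a stratified group with a norm $F$ on $V_1$. Its distance is the infimum of $\int F(u)$ over the absolutely continuous curves joining two points whose left-trivialized derivative $u$ lies in $V_1$. This distance is homogeneous, and its projection norm is $F$. Indeed, any such curve from $e$ to $\exp(X)$, $X\in V_1$, has $\int u=X$ and hence $\int F(u)\geq F(X)$, with equality for $t\mapsto\exp(tX)$. Theorem~\ref{thm:subfinsler} is therefore a special case of Theorem~\ref{thm:homogeneous}.
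\end{remark}

\subsection{Lines and chords}

The two lemmas below both come from the quadratic bound in \eqref{eq:ballbox}.

\begin{lemma}\label{lem:lift}
Let $\sigma\colon[0,\infty)\to G$ be $1$-Lipschitz with $\sigma(0)=e$, and let $Y\in V_1$. If $\pi(\sigma(t))=tY$ for all $t$, then $\sigma(t)=\exp(tY)$ for all $t$.
\end{lemma}

\begin{proof}
Write $\sigma(t)=\exp(tY+z(t))$ with $z(t)\in V_2$. The $V_2$-component of $\sigma(s)^{-1}\sigma(t)$ is $z(t)-z(s)$, so $\norm{z(t)-z(s)}_{V_2}\leq(t-s)^2$ by \eqref{eq:ballbox}. Thus $z$ has derivative zero everywhere, and $z(0)=0$.
\end{proof}

\begin{lemma}\label{lem:chords}
If $g_1,\dots,g_n\in G$ satisfy $\abs{g_i}\leq L$, then
\[
\abs{g_1\cdots g_n}\leq\sum_{i=1}^n\norm{\pi(g_i)}+CL\sqrt n.
\]
\end{lemma}

\begin{proof}
Write $g_i=\exp(X_i+Z_i)$. Since $V_2$ is central,
\[
g_1\cdots g_n=\exp(X_1)\cdots\exp(X_n)\exp(Z_1+\dots+Z_n).
\]
By \eqref{eq:ballbox}, $\norm{Z_1+\dots+Z_n}_{V_2}\leq nL^2$, and so $\abs{\exp(Z_1+\dots+Z_n)}\leq CL\sqrt n$. The triangle inequality gives the claim.
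\end{proof}

\section{Asymptotic behavior of geodesics}\label{sec:asymptotics}

Assume from now on that the projection norm is strictly convex. Fix an isometric embedding $\gamma\colon[0,\infty)\to G$ with $\gamma(0)=e$. For $s\geq0$, the shifted curve
\[
\gamma_s(t)=\gamma(s)^{-1}\gamma(s+t),\quad t\geq0,
\]
is again an isometric embedding starting from $e$. In particular, $\abs{\gamma_s(t)}=t$.

\begin{lemma}\label{lem:line}
There exist a unit vector $Y\in V_1$ and times $s_k\to\infty$ such that $\gamma_{s_k}(t)\to\exp(tY)$ for every $t\geq0$.
\end{lemma}

\begin{proof}
Fix an integer $k\geq1$. The product of the consecutive increments $\gamma_{ik}(k)$, $i=1,\dots,n$, is $\gamma_k(nk)$, so Lemma~\ref{lem:chords} gives
\[
nk\leq\sum_{i=1}^n\norm{\pi(\gamma_{ik}(k))}+Ck\sqrt n.
\]
Take $n$ so large that $Ck/\sqrt n\leq1/k$. Then some term of the sum is at least $k-1/k$. That is, $\norm{\pi(\gamma_{s_k}(k))}\geq k-1/k$ for some $s_k\geq k$. As $\pi\circ\gamma_{s_k}$ is $1$-Lipschitz, it follows that
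\[
t-1/k\leq\norm{\pi(\gamma_{s_k}(t))}\leq t\quad\forall t\in[0,k].
\]

By Arzel\`a--Ascoli, a subsequence of the curves $\gamma_{s_k}$ converges pointwise to a $1$-Lipschitz curve $\sigma$ with $\sigma(0)=e$. Its projection $x=\pi\circ\sigma$ is $1$-Lipschitz and satisfies $\norm{x(t)}=t$. For $0<s<t$, equality thus holds throughout
\[
t=\norm{x(t)}\leq\norm{x(s)}+\norm{x(t)-x(s)}\leq s+(t-s).
\]
By strict convexity, $x(t)$ is a positive multiple of $x(s)$. Hence $x(t)=tY$ for a unit vector $Y$, and $\sigma(t)=\exp(tY)$ by Lemma~\ref{lem:lift}.
\end{proof}

Fix such $Y$ and $s_k$, and consider the central subgroup
\[
N=\{\exp([X,Y]):X\in V_1\}.
\]
Write $g\equiv h$ if $gN=hN$. By \eqref{eq:conjugation}, the elements $\exp(tY)$ are central modulo $N$:
\begin{equation}\label{eq:central}
g\exp(tY)\equiv\exp(tY)g\quad\forall g\in G,\ \forall t\in\RR.
\end{equation}
The next lemma says that $\gamma$ is still minimizing modulo $N$.

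\begin{lemma}\label{lem:quotient}
If $g\equiv\gamma(t)$, then $\abs{g}\geq t$.
\end{lemma}

\begin{proof}
Write $\gamma(t)=gc$ with $c=\exp([X,Y])$ and $X\in V_1$, and let $L>0$. Since $c$ is central, whenever $s_k\geq t$ there is a factorization
\[
\gamma(s_k+L)=g\cdot\gamma_t(s_k-t)\cdot c\,\gamma_{s_k}(L).
\]
Hence $s_k+L\leq\abs{g}+(s_k-t)+\abs{c\,\gamma_{s_k}(L)}$. Cancelling $s_k$ and letting $k\to\infty$ gives
\[
t+L\leq\abs{g}+\abs{c\exp(LY)}.
\]
By \eqref{eq:conjugation}, $c\exp(LY)=\exp(X/L)\exp(LY)\exp(-X/L)$, so the last term is at most $L+2\norm{X}/L$. Thus $t\leq\abs{g}+2\norm{X}/L$, and the claim follows as $L\to\infty$.
\end{proof}

\section{Affinity of infinite geodesics}\label{sec:geodesics}

\begin{proof}[Proof of Theorems~\ref{thm:subfinsler} and~\ref{thm:homogeneous}]
By Remark~\ref{rem:subfinsler}, it suffices to prove Theorem~\ref{thm:homogeneous}. Suppose first that $I=[0,\infty)$. After a left translation $\gamma(0)=e$, and the notation of Section~\ref{sec:asymptotics} applies. The $1$-Lipschitz curve $\pi\circ\gamma$ is the integral of its derivative $u$, and $\norm{u}\leq1$ almost everywhere.

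Fix $T>0$ and an integer $n\geq1$, and set $\tau=T/n$. Alternate short arcs of $\gamma$ with short steps in the direction $Y$ by defining
\[
h=h_1\cdots h_n,\qquad h_i=\gamma_{(i-1)\tau}(\tau)\exp(\tau Y).
\]
Then $\abs{h_i}\leq2\tau$ and $\pi(h_i)=\int_{(i-1)\tau}^{i\tau}(u(t)+Y)\,dt$, so Lemma~\ref{lem:chords} gives
\begin{equation}\label{eq:upper}
\abs{h}\leq\int_0^T\norm{u(t)+Y}\,dt+\frac{2CT}{\sqrt n}.
\end{equation}

For a lower bound, use Lemma~\ref{lem:line} to write $\gamma_{s_k}(T)=\exp(TY)r_k$ with $\abs{r_k}\to0$. By \eqref{eq:central}, $h\equiv\gamma(T)\exp(TY)$, and for $s_k\geq T$ also
\[
\gamma(s_k+T)=\gamma(T)\,\gamma_T(s_k-T)\exp(TY)\,r_k\equiv h\,\gamma_T(s_k-T)\,r_k.
\]
Lemma~\ref{lem:quotient} now gives $s_k+T\leq\abs{h}+(s_k-T)+\abs{r_k}$. Letting $k\to\infty$ shows that
\begin{equation}\label{eq:lower}
2T\leq\abs{h}.
\end{equation}

Combining \eqref{eq:upper} with \eqref{eq:lower} and letting $n\to\infty$ yields
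\[
2T\leq\int_0^T\norm{u(t)+Y}\,dt\quad\forall T>0.
\]
Since $\norm{u}\leq1=\norm{Y}$, this forces $\norm{u+Y}=2$ and $\norm{u}=1$ almost everywhere. By strict convexity, $u=Y$ almost everywhere. Hence $\pi(\gamma(t))=tY$, and $\gamma(t)=\exp(tY)$ by Lemma~\ref{lem:lift}.

If $I=\RR$, apply the above on each half-line $[a,\infty)$ with $a<0$. This gives $Y_a\in V_1$ such that
\[
\gamma(t)=\gamma(a)\exp((t-a)Y_a)=\gamma(0)\exp(tY_a)\quad\forall t\geq a.
\]
Taking $t=1$ shows that $Y_a$ does not depend on $a$.
\end{proof}

\section{Affinity of isometric embeddings}\label{sec:embeddings}

The argument of this section is that of \cite[Theorem~4.1]{BFS18} and \cite[Section~6]{Hak20}.

\begin{proof}[Proof of Corollary~\ref{cor:embeddings}]
Let $\varphi\colon(H,d_H)\to(G,d)$ be the embedding, left-translated so that $\varphi(e)=e$. Fix a non-zero horizontal vector $X$ of $H$. For each $h\in H$, the line $t\mapsto h\exp(tX)$ is an isometric embedding of $\RR$ up to a linear change of parameter. Theorem~\ref{thm:homogeneous} therefore provides $Y_h\in V_1$ with
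\[
\varphi(h\exp(tX))=\varphi(h)\exp(tY_h)\quad\forall t\in\RR.
\]
The map $\varphi$ preserves the distance between $h\exp(tX)$ and $\exp(tX)$. Dilating by $1/t$ in both groups gives
\[
d\big(\delta_{1/t}(\varphi(h))\exp(Y_h),\exp(Y_e)\big)=d_H\big(\delta_{1/t}(h)\exp(X),\exp(X)\big)
\]
for all $t>0$. Letting $t\to\infty$ shows that $Y_h=Y_e$. Consequently $\varphi(h\exp(X))=\varphi(h)\varphi(\exp(X))$ for all $h\in H$ and all horizontal $X$. The elements $\exp(X)$ generate $H$, so $\varphi$ is a homomorphism.
\end{proof}

\end{document}
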